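\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\spann}{span}
\newcommand{\pten}{\mathbin{\widehat{\otimes}_\pi}}
\newcommand{\eps}{\varepsilon}
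\newcommand{\nn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
 \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Non-denseness of norm-attaining tensors]{Non-denseness of norm-attaining tensors with uniformly convex or finite dimensional factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct uniformly convex and uniformly smooth Banach spaces $X$ and $Y$ such that the tensors which attain their projective norms are not dense in $X\pten Y$. For an $n$-dimensional space $Y$, we prove that denseness holds under every equivalent norm on $X$ if and only if $X$ is reflexive or $Y$ is isometric to $\ell_1^n$. We also renorm $c_0$, keeping its basis asymptotically monotone, so that only the elementary tensors attain their norms in its projective tensor product with any smooth space. These results hold for real and complex scalars, and they settle the three questions posed by Dantas, Jung, Rold\'an and Rueda Zoca, including the one on nuclear operators. Finally, we observe that in the complex case there is an operator of rank two which is not a limit of norm-attaining operators.
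\end{abstract}

\maketitle

\section{Introduction}

The projective norm of a tensor is an infimum over its representations, and the tensor is called norm-attaining when this infimum is a minimum. S.~Dantas, M.~Jung, \'O.~Rold\'an and A.~Rueda Zoca introduced this notion in \cite{DJRR} and studied the corresponding Bishop--Phelps problem: is the set $\NA_\pi(X\pten Y)$ of such tensors dense in $X\pten Y$? They proved that it is if $X$ has the metric $\pi$-property and $Y$ either has the same property or is uniformly convex \cite[Theorem 4.8]{DJRR}. They also found a counterexample \cite[Theorem 5.1]{DJRR}, in which $X$ is a subspace of $c_0$ and $Y$ is the dual of a renorming of $X$. Neither of these two spaces is reflexive, and neither has the approximation property. Their paper ends with three questions: whether denseness holds for all reflexive $X$ and $Y$, whether it can fail for nuclear operators, and whether property $\alpha$ of one factor forces every tensor to attain its norm \cite[Questions 6.1--6.3]{DJRR}.

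The positive theory has grown since then. Denseness holds for two dual spaces with the Radon--Nikod\'ym property if one of them has the approximation property \cite{DGJR}. It holds if one factor is $L_1(\mu)$, and also if one factor has the metric $\pi$-property and the other is a dual with the Radon--Nikod\'ym property \cite{GGR}. M.~Han, S.~K.~Kim, M.~Mart\'in and A.~Rueda Zoca \cite{HKMR} obtained it for $X^*\pten Y^*$ when $X^*$ has the approximation property and the injective tensor product of $X$ and $Y$ does not contain $\ell_1$. There are also many new examples of individual tensors which do not attain their norms \cite{ADGJR,DMR,HKMR,Jung}, some with reflexive factors. As far as we know, however, the construction in \cite{DJRR} has remained the only source of counterexamples to denseness. Our aim is to show that denseness fails for much better spaces, and that it can fail completely.

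The paper is arranged as follows. Section \ref{sec:back} contains the notation and the results that we quote. In Section \ref{sec:reflexive} we answer the first question negatively, with two spaces which are uniformly convex and uniformly smooth (Theorem \ref{thm:reflexive}). In Section \ref{sec:finite} we determine, for a finite dimensional $Y$, exactly when denseness holds under all renormings of $X$: either $X$ is reflexive or $Y$ is isometric to $\ell_1^n$ (Theorem \ref{thm:finite}). This gives counterexamples for nuclear operators and for property $\alpha$, and so it settles the other two questions. In Section \ref{sec:elementary} we renorm any separable space containing $c_0$ so that, for every smooth $Y$, the only norm-attaining tensors are the elementary ones (Theorem \ref{thm:elementary}). For $c_0$ itself the basis projections have norms tending to $1$. Hence the norm-one projections in \cite[Theorem 4.8]{DJRR} cannot be replaced by projections of norm arbitrarily close to one. That section ends with a short argument showing that the complex Euclidean plane fails Lindenstrauss' property B. Section \ref{sec:open} lists some problems that we leave open.

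\section{Background and Notation}\label{sec:back}

\subsection{Basic Notation}
Banach spaces are over $\K=\R$ or $\C$, and $B_X$, $S_X$ stand for the closed unit ball and the unit sphere of $X$. A space $Y$ is \emph{smooth} if for each $y\in S_Y$ exactly one $y^*\in B_{Y^*}$ satisfies $y^*(y)=1$. The dual of a norm $\nu$ is written $\nu^*$. For two norms, $\mu<\nu$ means that $\mu(x)<\nu(x)$ for every $x\neq0$. For equivalent norms on a reflexive space, $\mu<\nu$ holds if and only if $\nu^*<\mu^*$, because all functionals attain their norms.

We use two standard renorming facts (see \cite[Chapter IV]{DGZ}). A norm is uniformly smooth if and only if its dual is uniformly convex. If $\mu,\nu$ are equivalent norms and one of them is uniformly convex, then so is $(s\mu^2+t\nu^2)^{1/2}$ for all $s,t>0$.

\subsection{Tensors and Nuclear Operators}
Our reference for tensor products is \cite{Ryan}. We identify $(X\pten Y)^*$ with the space of bounded bilinear forms on $X\times Y$. A non-zero $z\in X\pten Y$ belongs to $\NA_\pi(X\pten Y)$ if it has an \emph{optimal representation}, that is, a finite or countable one of the form
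\begin{equation}\label{eq:optimal}
z=\sum_i\lambda_i\,x_i\otimes y_i,\qquad x_i\in S_X,\quad y_i\in S_Y,\quad\lambda_i>0,\quad\sum_i\lambda_i=\|z\|_\pi .
\end{equation}
Every \emph{elementary} tensor $x\otimes y$, including $0$, is norm-attaining.

\begin{fact}[{\cite[Theorem 3.1]{DJRR}}]\label{fact:optimal}
Suppose that \eqref{eq:optimal} holds and that $A$ is a bilinear form with $\|A\|\leq1$ and $A(z)=\|z\|_\pi$. Then $A(x_i,y_i)=1$ for every $i$.
\end{fact}

The space $\mathcal N(V,X)$ of nuclear operators is a metric quotient of $V^*\pten X$, and the two coincide if $V$ is finite dimensional. We write $\NA_{\mathcal N}(V,X)$ for the set of operators for which the infimum defining the nuclear norm is attained. A representation which attains this infimum is also optimal for the tensor that it defines, since the quotient map is contractive.

\subsection{Two Classical Results}
Put $\sigma_n=\{i\in\N:2^n\leq i<2^{n+1}\}$. We need the following features of Szankowski's space without the approximation property.

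\begin{fact}[{\cite{Sz}; see the proof of \cite[Theorem 1.g.4]{LT}}]\label{fact:Sz}
Let $1<p<2$. There are a closed subspace $Z$ of $\ell_p$ and weakly null sequences $(z_i)\subseteq Z$ and $(z_i^*)\subseteq Z^*$, with $z_i^*(z_j)=\delta_{ij}$, such that the tensors
\[
\beta_n=2^{-n}\sum_{i\in\sigma_n}z_i\otimes z_i^*
\]
converge in $Z\pten Z^*$.
\end{fact}

Let us indicate how this is read off from the cited proof. There $(e_j)$ is the unit vector basis of an $\ell_p$-sum of finite dimensional Euclidean spaces, which is isomorphic to $\ell_p$. The space $Z$ is the closed span of the vectors
\[
z_i=e_{2i}-e_{2i+1}+e_{4i}+e_{4i+1}+e_{4i+2}+e_{4i+3},
\]
and $z_i^*=\frac12(e_{2i}^*-e_{2i+1}^*)|_Z$. These formulas show that the two sequences are biorthogonal and weakly null. The main estimate of the proof gives a summable sequence $(\gamma_n)$ such that the averages $\beta_n(T)=2^{-n}\sum_{i\in\sigma_n}z_i^*(Tz_i)$ satisfy $|\beta_{n+1}(T)-\beta_n(T)|\leq\gamma_n\|T\|$ for every operator $T$ on $Z$. As $Z$ is reflexive, this says that $\|\beta_{n+1}-\beta_n\|_\pi\leq\gamma_n$. The complex case follows from the real one by complexification.

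The second result is one of James' characterizations of reflexivity, after rescaling. For complex spaces it is applied to the underlying real space.

\begin{fact}[\cite{James}]\label{fact:James}
Every non-reflexive Banach space contains a bounded sequence $(m_k)$ such that $\dist(\co\{m_k:k\leq l\},\co\{m_k:k>l\})\geq3$ for every $l\in\N$.
\end{fact}

\section{Denseness fails for uniformly convex spaces}\label{sec:reflexive}

The counterexample in \cite{DJRR} works because there are too few norm-attaining operators from $X$ into $Y^*$ to norm $X\pten Y$ (see \cite[Remark 5.4]{DJRR}). This cannot happen for a reflexive $X$, where such operators are dense \cite{Lind}. We shall instead produce one bilinear form which does not attain its norm and which supports the unit ball of $X\pten Y$ along a relatively open subset of the sphere.

\begin{theorem}\label{thm:reflexive}
Let $1<p<2$. There are uniformly convex and uniformly smooth Banach spaces $X$ and $Y$, with $X$ isomorphic to a subspace of $\ell_p$ and $Y$ isomorphic to $X^*$, such that $\NA_\pi(X\pten Y)$ is not dense in $X\pten Y$.
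\end{theorem}

The proof needs three lemmas. The first is a form of Asplund's averaging \cite{Asplund}. Since we need the two inequalities in its statement, we prove it by the category method of \cite{FZZ}.

\begin{lemma}\label{lem:average}
Let $\nu_1$ be a uniformly convex and $\nu_2$ a uniformly smooth equivalent norm on a Banach space $Z$. Then there is an equivalent norm $\nu$, both uniformly convex and uniformly smooth, such that
\[
\nu\leq\max\{\nu_1,\nu_2\}\qquad\text{and}\qquad\nu^*\leq\max\{\nu_1^*,\nu_2^*\}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of equivalent norms satisfying both inequalities. Since $Z$ is reflexive, $\mathcal P$ consists of all norms lying between two fixed equivalent norms. It is therefore complete under uniform convergence on $B_Z$, and it contains $\nu_1$ and $\nu_2$. The set $\mathcal P^*=\{\nu^*:\nu\in\mathcal P\}$ is of the same kind, and $\nu\mapsto\nu^*$ is a homeomorphism.

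Let $G_k$ be the set of those $\nu\in\mathcal P$ for which
\[
s_k(\nu):=\sup\{\nu(x+x'):\nu(x)\leq1,\ \nu(x')\leq1,\ \|x-x'\|\geq1/k\}<2,
\]
with $\sup\emptyset=0$. The uniformly convex members of $\mathcal P$ form the set $\bigcap_kG_k$. If $(1+t)^{-1}\nu\leq\nu'\leq(1+t)\nu$ with $0<t\leq1$, then $s_k(\nu')\leq(1+t)^2s_{2k}(\nu)$. Hence $G_{2k}$ lies in the interior of $G_k$, and $\bigcap_kG_k$ is a $G_\delta$ set. It is dense, because it contains $((1-t)\nu^2+t\nu_1^2)^{1/2}$ for all $\nu\in\mathcal P$ and $0<t<1$. The same argument in $\mathcal P^*$, with $\nu_2^*$ in place of $\nu_1$, shows that the uniformly smooth norms form a dense $G_\delta$ subset of $\mathcal P$. Baire's theorem finishes the proof.
\end{proof}

Next we build two norms which are different at every non-zero point but asymptotically equal along a prescribed sequence.

\begin{lemma}\label{lem:twonorms}
Let $Z$ be uniformly convex and uniformly smooth, and let $I\subseteq\N$ be infinite. Let $(x_i)_{i\in I}\subseteq Z$ and $(y_i)_{i\in I}\subseteq Z^*$ be bounded, with
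\[
y_i(x_i)=1\qquad\text{and}\qquad|y_i(x_j)|\leq\tfrac12\quad(i\neq j).
\]
Then $Z$ has equivalent norms $\mu<\nu$, both uniformly convex and uniformly smooth, such that $\mu^*(y_i)=1$ and $\nu(x_i)\leq1+1/i$ for every $i\in I$.
\end{lemma}

\begin{proof}
Let $C$ be a bound for all $\|x_i\|$ and $\|y_i\|$, and define
\[
N_i(x)=\Big(|y_i(x)|^2+\frac1{9C^2}\|x-y_i(x)x_i\|^2\Big)^{1/2}\qquad(x\in Z).
\]
The norms $N_i$ are equivalent to $\|\cdot\|$ with constants independent of $i$. Each $(Z,N_i)$ embeds isometrically into $\K\oplus_2Z$, so their moduli of convexity have a common positive lower bound. It follows that $\nu_1=\sup_iN_i$ is an equivalent uniformly convex norm. We have $N_i(x_i)=1$, $N_i(x_j)^2\leq\frac14+\frac14$ for $j\neq i$, and $|y_i|\leq N_i$. Therefore $\nu_1(x_i)=\nu_1^*(y_i)=1$.

The same construction in $Z^*$, with the roles of $x_i$ and $y_i$ exchanged, gives the dual of a uniformly smooth norm $\nu_2$ on $Z$ with $\nu_2(x_i)=\nu_2^*(y_i)=1$. Let $\mu$ be the norm obtained from $\nu_1$ and $\nu_2$ by Lemma \ref{lem:average}. Then $\mu(x_i)\leq1$ and $\mu^*(y_i)\leq1$, and both are equalities because $y_i(x_i)=1$.

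For $i\neq j$ and scalars $\omega,\omega'$ of modulus one, applying $y_i$ shows that $\mu(\omega x_i-\omega'x_j)\geq\frac12$. By uniform convexity there is a fixed $\delta>0$ with $\mu(\omega x_i+\omega'x_j)\leq2-2\delta$. Thus, if $\mu^*(y)=1$, then $|y(x_i)|>1-\delta$ for at most one $i$. Consequently the equivalent norm $\kappa$ on $Z$ whose dual is
\[
\kappa^*(y)=\max\Big\{\frac12\mu^*(y),\ \sup_{i\in I}\frac{i}{i+1}|y(x_i)|\Big\}
\]
satisfies $\kappa^*<\mu^*$, that is, $\mu<\kappa$. Also $\kappa(x_i)\leq1+1/i$.

Finally, define $\nu_3$ and $\nu_4$ by
\[
2\nu_3^2=\mu^2+\kappa^2\qquad\text{and}\qquad2(\nu_4^*)^2=(\mu^*)^2+(\kappa^*)^2.
\]
Then $\nu_3$ is uniformly convex, $\nu_4$ is uniformly smooth, and $\mu<\nu_j\leq\kappa$ for $j=3,4$. Lemma \ref{lem:average}, applied to this pair, gives a uniformly convex and uniformly smooth norm $\nu$ with $\nu\leq\kappa$ and $\nu^*<\mu^*$, as required.
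\end{proof}

We denote by $\tr$ the functional on $Z\pten Z^*$ given by $\tr(x\otimes y)=y(x)$.

\begin{lemma}\label{lem:trace}
Let $Z\neq\{0\}$ be a Banach space and let $K$ be the closed convex hull in $Z\pten Z^*$ of $\{a\otimes b:a\in B_Z,\ b\in B_{Z^*},\ b(a)=0\}$. If $\tr u=0$ and $\|u\|_\pi<1$, then $u\in22K$.
\end{lemma}

\begin{proof}
Fix $e\in S_Z$ and $e^*\in S_{Z^*}$ with $e^*(e)=1$. Given $x\in B_Z$ and $y\in B_{Z^*}$, put
\[
\alpha=e^*(x),\quad\gamma=y(e),\quad x'=x-\alpha e,\quad y'=y-\gamma e^*,\quad s=y'(x').
\]
Then $e^*(x')=y'(e)=0$ and $s=y(x)-\alpha\gamma$, and $\|x'\|$, $\|y'\|$, $|s|$ are at most $2$. Expanding, we find
\[
x\otimes y-y(x)\,e\otimes e^*=(x'+e)\otimes(y'-se^*)+(\alpha-1)\,e\otimes y'+(\gamma+s)\,x'\otimes e^*.
\]
The three elementary tensors on the right have trace zero and norms at most $12$, $4$ and $6$. So the left-hand side lies in $22K$. Now write $u=\sum_i\lambda_ix_i\otimes y_i$ with unit vectors, $\lambda_i\geq0$ and $\sum_i\lambda_i\leq1$. Since $\tr u=0$, we get $u=\sum_i\lambda_i(x_i\otimes y_i-y_i(x_i)\,e\otimes e^*)\in22K$.
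\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reflexive}]
Take $Z$, $(z_i)$, $(z_i^*)$ and $(\beta_n)$ from Fact \ref{fact:Sz}, and let $\beta=\lim_n\beta_n$. Then $\tr\beta=1$. Let $L\geq1$ be a bound for all $\|z_i\|$ and $\|z_i^*\|$, put $r=1/(10L)$, and consider
\[
\Sigma=\{(a,b)\in rB_Z\times rB_{Z^*}:b(a)=0\}.
\]
As $\Sigma$ is separable, it contains a sequence $(a_k,b_k)$ which has every point of $\Sigma$ as the norm limit of a subsequence. As $(z_i)$ and $(z_i^*)$ are weakly null, we can choose $n_1<n_2<\cdots$ so that
\[
|z_i^*(a_k)|+|b_k(z_i)|\leq\frac1{10k}\qquad(i\in\sigma_{n_k}).
\]
Let $I=\bigcup_k\sigma_{n_k}$. For $i\in\sigma_{n_k}$ define
\[
x_i=z_i+a_k,\qquad c_i=(z_i^*+b_k)(x_i),\qquad y_i=c_i^{-1}(z_i^*+b_k).
\]
Then $|c_i-1|\leq1/(10k)$ and $y_i(x_i)=1$. For distinct $i,j\in I$, biorthogonality gives $|y_i(x_j)|\leq\frac{10}9(2Lr+r^2)<\frac12$. Let $\mu<\nu$ be the norms provided by Lemma \ref{lem:twonorms}, and set
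\[
X=(Z,\nu)\qquad\text{and}\qquad Y=(Z^*,\mu^*).
\]
Both spaces are uniformly convex and uniformly smooth. From now on $\|\cdot\|_\pi$ denotes the norm of $X\pten Y$, which is an equivalent norm on $Z\pten Z^*$. Since $\mu<\nu$,
\begin{equation}\label{eq:notattained}
|y(x)|<1\qquad(x\in S_X,\ y\in S_Y).
\end{equation}
In particular, $\tr$ has norm at most one on $X\pten Y$.

\medskip
\noindent\textbf{Claim:} $\|\beta+a\otimes b\|_\pi\leq1$ for every $(a,b)\in\Sigma$.
\medskip

Let $\bar z_k$ and $\bar z_k^*$ be the averages of $z_i$ and $z_i^*$ over $i\in\sigma_{n_k}$. Both sequences are weakly null. Consider
\[
w_k:=2^{-n_k}\sum_{i\in\sigma_{n_k}}c_i\,x_i\otimes y_i
=\beta_{n_k}+\bar z_k\otimes b_k+a_k\otimes\bar z_k^*+a_k\otimes b_k.
\]
The first expression gives $\|w_k\|_\pi\leq(1+\frac1{10k})(1+2^{-n_k})$. Pass to a subsequence along which $(a_k,b_k)\to(a,b)$ in norm. The two middle terms then differ by norm-null sequences from $\bar z_k\otimes b$ and $a\otimes\bar z_k^*$, which are weakly null. Hence $w_k\to\beta+a\otimes b$ weakly, and the Claim follows from the weak lower semicontinuity of the norm.

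\medskip
By the Claim, $\beta+r^2K\subseteq B_{X\pten Y}$, where $K$ is the set in Lemma \ref{lem:trace}. By that lemma and the equivalence of the norms, there is $\delta>0$ such that $\|\beta+u\|_\pi\leq1$ whenever $\tr u=0$ and $\|u\|_\pi<\delta$. The set
\[
U=\Big\{z\in X\pten Y:\tr z\neq0,\ \Big\|\frac z{\tr z}-\beta\Big\|_\pi<\delta\Big\}
\]
is open and contains $\beta$. For $z\in U$, the tensor $z'=z/\tr z$ satisfies $\|z'\|_\pi=\tr z'=1$. If $z$, and hence $z'$, were norm-attaining, Fact \ref{fact:optimal} would contradict \eqref{eq:notattained}. Thus $U$ does not meet $\NA_\pi(X\pten Y)$.
\end{proof}

\begin{remark}
Both factors in a reflexive counterexample must fail the approximation property, by the result of \cite{DGJR} quoted in the introduction. Note also that the integral norm-attaining tensors of \cite{ADGJR} lie in the closure of $\NA_\pi(X\pten Y)$ \cite[Theorem 2.11]{ADGJR}. So they too fail to be dense in all the counterexamples of this paper.
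\end{remark}

\section{Denseness when one factor is finite dimensional}\label{sec:finite}

Outside the reflexive case, failure of the approximation property is not needed. In fact, one factor can be almost any finite dimensional space, and the other can be any non-reflexive space with a suitable norm.

\begin{theorem}\label{thm:finite}
Let $X$ be a Banach space and let $Y$ be a normed space of dimension $n\in\N$. The following assertions are equivalent.
\begin{enumerate}
\item $\NA_\pi(\widetilde X\pten Y)$ is dense in $\widetilde X\pten Y$ for every equivalent renorming $\widetilde X$ of $X$.
\item $X$ is reflexive or $Y$ is isometric to $\ell_1^n$.
\end{enumerate}
\end{theorem}

The implication (2)$\Rightarrow$(1) is known. For the converse we first describe the renorming. Let $X$ be non-reflexive and write
\[
X=\spann\{e_0,\ldots,e_n\}\oplus M,
\]
where $e_0,\ldots,e_n$ are linearly independent and $M$ is closed. Let $e_0^*,\ldots,e_n^*$ be the coordinate functionals which vanish on $M$. The space $M$ is not reflexive, so it contains a sequence $(m_k)$ as in Fact \ref{fact:James}. By the triangle inequality,
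\begin{equation}\label{eq:James}
\text{no $m\in M$ satisfies $\dist(m,\co\{m_k:k>l\})\leq1$ for all $l$.}
\end{equation}
Put $\rho_k=k/(k+1)$ and let $B$ be the closed absolutely convex hull of
\[
\{\rho_ke_0+m_k:k\in\N\}\ \cup\ \{e_j+m:1\leq j\leq n,\ m\in B_M\}.
\]
This set is bounded and contains $B_M$, the vectors $e_1,\ldots,e_n$ and a non-zero multiple of $e_0$. It is therefore the unit ball of an equivalent renorming $\widetilde X$ of $X$. On $M$ we keep writing $\|\cdot\|$ for the original norm.

\begin{lemma}\label{lem:ball}
Every $x\in B$ satisfies $\sum_{j=0}^n|e_j^*(x)|\leq1$. If equality holds, then $|e_0^*(x)|<\frac12$.
\end{lemma}

\begin{proof}
The inequality holds on the generators of $B$, and so on $B$. Suppose that equality holds and that, after multiplying $x$ by a scalar of modulus one, $\alpha:=e_0^*(x)\geq\frac12$. The vector $x$ is the limit of a sequence of vectors of the form
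\[
\sum_ka_k(\rho_ke_0+m_k)+\sum_{j=1}^nb_je_j+m,
\]
where $(a_k)$ is finitely supported and both $\sum_j|b_j|$ and $\|m\|$ are at most $1-\sum_k|a_k|$. All limits below are taken along this sequence.

We have $\sum_k\rho_ka_k\to\alpha$ and $\sum_j|b_j|\to1-\alpha$. Hence $\sum_k|a_k|\to\alpha$, $\limsup\|m\|\leq1-\alpha$, and
\[
\sum_k(1-\rho_k)|a_k|+\sum_k\rho_k(|a_k|-\re a_k)\longrightarrow0.
\]
All the terms here are non-negative. The first sum shows that $a_k\to0$ for each fixed $k$. The second, together with the identity $|a-|a||^2=2|a|(|a|-\re a)$ and the Cauchy--Schwarz inequality, shows that $\sum_k|a_k-|a_k||\to0$. Since $(m_k)$ is bounded, the distance from $\sum_ka_km_k$ to $\alpha\co\{m_k:k>l\}$ tends to $0$ for every $l$. The component $x_M$ of $x$ in $M$ therefore satisfies
\[
\dist(\alpha^{-1}x_M,\co\{m_k:k>l\})\leq\frac{1-\alpha}\alpha\leq1
\]
for every $l$, against \eqref{eq:James}.
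\end{proof}

For $y,v\in Y$ write $d_y(v)=\min_{|\omega|=1}\|v-\omega y\|$.

\begin{lemma}\label{lem:extreme}
Let $Y$ be finite dimensional, let $y$ be an extreme point of $B_Y$ and let $\eps>0$. There is $\delta>0$ with the following property. If $w=\sum_ic_iv_i$, where $v_i\in S_Y$ and $\sum_i|c_i|=\|w\|>0$, and if $\|w/\|w\|-y\|<\delta$, then
\[
\sum_i|c_i|\,d_y(v_i)\leq\eps\|w\|.
\]
\end{lemma}

\begin{proof}
By rotating the $v_i$ we may assume that $c_i\geq0$. If the statement were false, there would be probability measures $P_k$ on the compact set $B_Y$ with $\int d_y\,dP_k>\eps$ and with barycenters tending to $y$. A weak-star cluster point $P$ has barycenter $y$ and satisfies $\int d_y\,dP\geq\eps$. But the only probability measure with barycenter at the extreme point $y$ is the Dirac measure at $y$, and $d_y(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
(2)$\Rightarrow$(1). If $Y=\ell_1^n$, every tensor is norm-attaining \cite[Proposition 3.6 and Remark 3.7]{DJRR}. If $X$ is reflexive, then $\widetilde X$ and $Y$ are duals with the Radon--Nikod\'ym property and $Y$ has the approximation property, so denseness follows from \cite{DGJR} (or from \cite[Corollary 2.6]{HKMR}).

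(1)$\Rightarrow$(2). Suppose that (2) fails, and let $\widetilde X$ be the renorming above. Choose a basis $y_1,\ldots,y_n$ of $Y$ formed by extreme points of $B_Y$. Since $Y$ is not isometric to $\ell_1^n$, there is a further extreme point $y_0$ which is not a multiple of any of them. Write $d_j=d_{y_j}$ and $\gamma=\min_{1\leq j\leq n}d_0(y_j)>0$. Then
\begin{equation}\label{eq:separated}
d_0(v)+\min_{1\leq j\leq n}d_j(v)\geq\gamma\qquad(v\in Y).
\end{equation}
Let $L=\sup_k\|m_k\|$, and let $C$ be strictly larger than the norms of the coordinate functionals of $y_1,\ldots,y_n$. Fix $t>0$ with $2CLt<1$, and then $\eps>0$ with $\eps(n+t)<\gamma t$. Let $\delta>0$ work in Lemma \ref{lem:extreme} for each of $y_0,\ldots,y_n$. We prove that no tensor near
\[
z_0=t\,e_0\otimes y_0+\sum_{j=1}^ne_j\otimes y_j
\]
is norm-attaining in $\widetilde X\pten Y$.

Every $z\in\widetilde X\pten Y$ can be written uniquely as $z=\sum_{j=0}^ne_j\otimes w_j+u$, where $w_j\in Y$ and $u\in M\pten Y$ depend continuously on $z$. So the following conditions hold for all $z$ in some neighborhood of $z_0$:
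\begin{itemize}
\item[(i)] $w_1,\ldots,w_n$ is a basis of $Y$ whose coordinate functionals $w_j^*$ have norms at most $C$;
\item[(ii)] $C(\|u\|_{M\pten Y}+2L\|w_0\|)\leq1$;
\item[(iii)] $w_j\neq0$ and $\|w_j/\|w_j\|-y_j\|<\delta$ for $0\leq j\leq n$;
\item[(iv)] $\eps\sum_{j=0}^n\|w_j\|<\gamma\|w_0\|$.
\end{itemize}
Fix such a $z$. For $k\in\N$ and $1\leq j\leq n$, the vector
\[
u_{j,k}=(\id\otimes w_j^*)(u-\rho_k^{-1}m_k\otimes w_0)
\]
belongs to $B_M$ by (i) and (ii). Moreover,
\[
z=\rho_k^{-1}(\rho_ke_0+m_k)\otimes w_0+\sum_{j=1}^n(e_j+u_{j,k})\otimes w_j.
\]
Letting $k\to\infty$, we obtain $\|z\|_\pi\leq\sum_{j=0}^n\|w_j\|$.

Suppose that $z=\sum_i\lambda_ix_i\otimes v_i$ is an optimal representation, and put $a_{ij}=|e_j^*(x_i)|$. Since $w_j=\sum_i\lambda_ie_j^*(x_i)v_i$, we have
\[
\sum_{j=0}^n\|w_j\|\leq\sum_i\lambda_i\sum_{j=0}^na_{ij}\leq\sum_i\lambda_i=\|z\|_\pi\leq\sum_{j=0}^n\|w_j\|.
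\]
Thus $\|w_j\|=\sum_i\lambda_ia_{ij}$ for every $j$, and $\sum_{j=0}^na_{ij}=1$ for every $i$. By Lemma \ref{lem:ball}, $a_{i0}\leq\sum_{j=1}^na_{ij}$. Hence \eqref{eq:separated} gives $\gamma a_{i0}\leq\sum_{j=0}^na_{ij}d_j(v_i)$ for every $i$. Multiplying by $\lambda_i$, summing, and using (iii) and Lemma \ref{lem:extreme}, we arrive at
\[
\gamma\|w_0\|\leq\sum_{j=0}^n\sum_i\lambda_ia_{ij}d_j(v_i)\leq\eps\sum_{j=0}^n\|w_j\|.
\]
This contradicts (iv).
\end{proof}

Taking $Y=V^*$, we answer \cite[Question 6.2]{DJRR}.

\begin{corollary}\label{cor:nuclear}
Let $V$ be an $n$-dimensional space which is not isometric to $\ell_\infty^n$, for instance $V=\ell_2^2$. A Banach space $X$ is reflexive if and only if $\NA_{\mathcal N}(V,\widetilde X)$ is dense in $\mathcal N(V,\widetilde X)$ for every equivalent renorming $\widetilde X$ of $X$.
\end{corollary}

The next consequence answers \cite[Question 6.3]{DJRR}. It also shows that the results of \cite{DGJR,GGR} on duals with the Radon--Nikod\'ym property do not extend to spaces which are not duals.

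\begin{corollary}\label{cor:alpha}
There are a space $X$ isomorphic to $\ell_1$ and a two-dimensional space $Y$ with property $\alpha$ such that $\NA_\pi(X\pten Y)$ is not dense in $X\pten Y$.
\end{corollary}

\begin{proof}
Take Euclidean unit vectors $y_0,y_1,y_2\in\R^2$ with sum zero, and let $B_Y$ be their absolutely convex hull in $\K^2$. The functionals $y_j^*=\langle\cdot,y_j\rangle$ satisfy $\|y_j^*\|=y_j^*(y_j)=1$ and $|y_j^*(y_k)|=\frac12$ for $j\neq k$. So $Y$ has property $\alpha$. The $y_j$ are three pairwise non-proportional extreme points of $B_Y$, so $Y$ is not isometric to $\ell_1^2$. Apply Theorem \ref{thm:finite} to $\ell_1$ and $Y$.
\end{proof}

\begin{remark}
For this $Y$, the tensor $\sum_{j=0}^2x_j\otimes y_j$ has norm $\inf_{x\in X}\sum_j\|x_j-x\|$, and it is norm-attaining exactly when this infimum is attained. Renormings of non-reflexive spaces in which a location problem of this kind has no solution are known: see Konyagin \cite{Kon} for Chebyshev centers, and Vesel\'y \cite{Ves} and Kadets \cite{Kad} for sums of distances. Theorem \ref{thm:finite} provides an open set of tensors without a minimizer, and it does so for every $Y$ other than $\ell_1^n$.
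\end{remark}

\section{There are products in which only elementary tensors attain their norms}\label{sec:elementary}

We now show that $\NA_\pi(X\pten Y)$ can be as small as the definition allows.

\begin{theorem}\label{thm:elementary}
Let $W$ be a separable Banach space, possibly $\{0\}$, let $E=W\oplus_\infty c_0$, and let $0<\eps<1$. There is a norm on $E$ with
\[
(1-\eps)\|x\|\leq\nn x\leq(1+2\eps)\|x\|\qquad(x\in E)
\]
such that $X=(E,\nn\cdot)$ has the following properties.
\begin{itemize}
\item[(a)] $\NA_\pi(X\pten Y)=\{x\otimes y:x\in X,\ y\in Y\}$ for every smooth Banach space $Y$.
\item[(b)] If $W=\{0\}$, the partial sum projections $P_N$ of the unit vector basis satisfy $\nn{P_N}\to1$.
\end{itemize}
\end{theorem}

The idea of perturbing the norm of $c_0$ by a series built on a rich sequence of functionals is due to Read \cite{Read}. It was developed in \cite{KLMW1}, and by Mart\'in \cite{Mar2}, who obtained a space whose norm-attaining functionals contain no non-trivial cone. In the version below each term of the series has a threshold under which it vanishes. An inactive term will produce a segment in the unit sphere of $X^{**}$, and this is what we play against the smoothness of $Y$.

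Choose a countable subset of $E^*$ which separates the points of $E$. Enumerate its linear combinations with coefficients in $\Q$ (in $\Q+i\Q$ if $\K=\C$), and multiply them by positive numbers to obtain a sequence $(d_k)$ with $\|d_k\|\leq\eps2^{-k}$. The restrictions of those combinations to any finite dimensional subspace are dense in its dual. Hence
\begin{equation}\label{eq:distinguish}
\text{if $x,x'$ are linearly independent, then $|d_k(x)|\neq|d_k(x')|$ for some $k$.}
\end{equation}
Let $(u_n,\theta_n)_{n\in\N}$ list the pairs $(d_k,\theta)$ with $k\in\N$ and $\theta$ a positive rational, each pair occurring infinitely often. For $x=(w,\xi)\in E$ define
\begin{gather*}
v_n(x)=\xi_n+u_n(x),\qquad\|x\|_0=\max\Big\{\|w\|,\ \sup_n|v_n(x)|\Big\},\\
\Phi(x)=\|x\|_0+\eps\sum_{n=1}^\infty2^{-n}\big(|v_n(x)|-\theta_n\big)_+,
\end{gather*}
where $s_+=\max\{s,0\}$. We have $(1-\frac\eps2)\|x\|\leq\|x\|_0\leq(1+\frac\eps2)\|x\|$, and therefore
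\begin{equation}\label{eq:limsup}
\limsup_n|v_n(x)|\leq\frac\eps2\|x\|<\|x\|_0\qquad(x\neq0).
\end{equation}
The function $\Phi$ is convex, invariant under scalars of modulus one and $2$-Lipschitz for $\|\cdot\|_0$, and $\|x\|_0\leq\Phi(x)\leq(1+\eps)\|x\|_0$. Let $\nn\cdot$ be the norm with unit ball $\{\Phi\leq1\}$ and put $X=(E,\nn\cdot)$. This norm satisfies the estimates in the theorem. Moreover $\Phi=1$ on $S_X$, and $\nn x\leq\max\{1,\Phi(x)\}$ for every $x$ by convexity.

\begin{lemma}\label{lem:biorth}
For each $m\in\N$ there is a bounded sequence $(h_j)$ in $\{0\}\oplus c_0$ such that $|v_n(h_j)|\leq3$ for all $n$ and $j$, $\lim_jv_n(h_j)=\delta_{nm}$ for all $n$, and $\Lambda_m(f):=\lim_jf(h_j)$ exists for every $f\in X^*$.
\end{lemma}

\begin{proof}
The restriction of $u_n$ to $c_0$ is an element of $\ell_1$ of norm at most $\frac12$. So $Uh=(\langle u_n|_{c_0},h\rangle)_n$ defines an operator on $\ell_\infty$ with $\|U\|\leq\frac12$. Let $h=(\id+U)^{-1}e_m$, where $e_m$ is the $m$-th unit vector. Then $\|h\|_\infty\leq2$, and the truncations $h_j$ of $h$ to its first $j$ coordinates have all the stated properties.
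\end{proof}

Thus $\Lambda_m\in X^{**}$. Its behavior at a point of $S_X$ depends on whether the $m$-th threshold is exceeded there.

\begin{lemma}\label{lem:threshold}
Let $x\in S_X$ and let $m$ satisfy $|v_m(x)|<\|x\|_0$.
\begin{itemize}
\item[(a)] If $|v_m(x)|<\theta_m$, there is $t>0$ such that $|f(x)\pm t\Lambda_m(f)|\leq1$ for every $f\in B_{X^*}$.
\item[(b)] If $|v_m(x)|>\theta_m$, then $\Lambda_m(f)\neq0$ for every $f\in B_{X^*}$ with $f(x)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:limsup} there are $c>0$ and a finite set $F\subseteq\N\setminus\{m\}$ such that $|v_n(x)|\leq\|x\|_0-c$ for $n\notin F$. Take $(h_j)$ from Lemma \ref{lem:biorth} and a scalar $t$ with $|t|\leq c/3$. For $n\notin F$ we have $|v_n(x+th_j)|\leq\|x\|_0$. For $n\in F$ we have $v_n(x+th_j)\to v_n(x)$, and the component in $W$ does not change. Hence $\|x+th_j\|_0\to\|x\|_0$. By dominated convergence in the series,
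\begin{equation}\label{eq:limit}
\lim_j\Phi(x+th_j)=1+\eps2^{-m}\Big[\big(|v_m(x)+t|-\theta_m\big)_+-\big(|v_m(x)|-\theta_m\big)_+\Big].
\end{equation}

(a). For small $t>0$, the bracket vanishes at both $t$ and $-t$. So $\limsup_j\nn{x\pm th_j}\leq1$, and we apply $f$.

(b). We can choose $t$ so that the bracket is negative. Then there is $\delta>0$ such that $\Phi(x+th_j)\leq1-2\delta$ for large $j$. Since $\|x\|_0\leq1$, the Lipschitz estimate gives $(1+\delta)x+th_j\in B_X$ for these $j$. Applying $f$, we get $|1+\delta+t\Lambda_m(f)|\leq1$, and so $\Lambda_m(f)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elementary}]
(a). Let $z=\sum_i\lambda_ix_i\otimes y_i$ be an optimal representation. By the Hahn--Banach theorem and Fact \ref{fact:optimal}, there is a bilinear form $A$ of norm one with $A(x_i,y_i)=1$ for all $i$. It is enough to show that all the $x_i$ are proportional.

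Suppose that $x_1$ and $x_2$, say, are linearly independent. By \eqref{eq:distinguish}, after exchanging them if necessary, there are $k$ and a rational $\theta$ with $|d_k(x_1)|<\theta<|d_k(x_2)|$. Along the infinitely many $m$ with $(u_m,\theta_m)=(d_k,\theta)$, we have $v_m(x)\to d_k(x)$ for every $x$. Using also \eqref{eq:limsup}, we can fix $m$ such that
\[
|v_m(x_1)|<\theta_m<|v_m(x_2)|\qquad\text{and}\qquad|v_m(x_i)|<\|x_i\|_0\quad(i=1,2).
\]
Define $g\in Y^*$ by $g(y)=\Lambda_m(A(\cdot,y))$. By Lemma \ref{lem:threshold}(a), the two functionals $A(x_1,\cdot)\pm tg$ belong to $B_{Y^*}$ for some $t>0$. Their mean takes the value $1$ at $y_1$, so both do. As $Y$ is smooth, they coincide, and $g=0$. On the other hand, Lemma \ref{lem:threshold}(b), applied to $x_2$ and $f=A(\cdot,y_2)$, gives $g(y_2)\neq0$. This is a contradiction.

(b). Since $(d_k)$ is norm-null in $\ell_1$, the numbers $\eta_N=\sup_k\|d_k-P_N^*d_k\|$ tend to $0$. Let $x\in B_X$, so that $\|x\|_0\leq1$ and $\|x\|\leq2$. For $n\leq N$ we have $|v_n(P_Nx)-v_n(x)|\leq2\eta_N$. For $n>N$ we have $|v_n(P_Nx)|\leq\frac\eps2\|x\|\leq\|x\|_0$. Hence $\Phi(P_Nx)\leq1+4\eta_N+2^{-N}$, which gives $1\leq\nn{P_N}\leq1+4\eta_N+2^{-N}$.
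\end{proof}

By Sobczyk's theorem, every separable space containing $c_0$ is isomorphic to a space $W\oplus_\infty c_0$. Together with the remarks on nuclear operators in Section \ref{sec:back}, this gives the following.

\begin{corollary}
Every separable Banach space containing an isomorphic copy of $c_0$ has an equivalent renorming $X$ for which Theorem \ref{thm:elementary}(a) holds. For this $X$ and every Banach space $V$ with smooth dual, $\NA_{\mathcal N}(V,X)$ is the set of operators of rank at most one.
\end{corollary}

\begin{remark}
Take $W=\{0\}$ and $Y=\ell_2^2$. Then $Y$ is uniformly convex and has the metric $\pi$-property. By Theorem \ref{thm:elementary}(b), $X$ has the metric approximation property, witnessed up to factors tending to $1$ by finite-rank projections. Yet no tensor of rank two is a limit of norm-attaining tensors. So both parts of \cite[Theorem 4.8]{DJRR} depend on the projections having norm exactly one.
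\end{remark}

With complex scalars there is a classical space whose unit ball is so flat that a similar rigidity holds for the operator norm too. Let $H^1_0$ be the subspace of $L_1(\mathbb T)$ formed by the Hardy space functions of mean zero. The dual of $L_1(\mathbb T)/H^1_0$ is $H^\infty$. This is the setting of Lomonosov's counterexample to the complex Bishop--Phelps theorem \cite{Lom} and of Wojtaszczyk's work on norm-one projections \cite{Woj}. The next statement uses only classical function theory, but we have not found it in the literature.

\begin{proposition}\label{prop:Hardy}
Let $X=L_1(\mathbb T)/H_0^1$ and let $Y$ be a strictly convex complex Banach space. Then every norm-attaining operator from $X$ into $Y$ has rank at most one. In particular, no operator of rank two from $X$ into the complex space $\ell_2^2$ is a limit of norm-attaining operators.
\end{proposition}

\begin{proof}
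We use two facts: every coset in $X$ has a representative of minimal norm \cite[Chapter IV, Section 1]{Gar}, and a function in $H^\infty$ which vanishes on a subset of $\mathbb T$ of positive measure is zero \cite[Chapter II, Section 4]{Gar}.

Let $\|T\|=\|Tx\|=\|x\|=1$. Choose $y^*\in S_{Y^*}$ with $y^*(Tx)=1$, and put $f=T^*y^*\in B_{H^\infty}$. Let $\varphi$ be a representative of $x$ with $\|\varphi\|_1=1$. Since $\int f\varphi=1$, the set $S=\{|f|=1\}\subseteq\mathbb T$ has positive measure. For $A\subseteq S$ of measure $|A|>0$, let $x_A$ be the coset of $\bar f\chi_A/|A|$. Then $\|x_A\|\leq1$ and $y^*(Tx_A)=f(x_A)=1$. By strict convexity, $Tx_A=Tx$. If $g\in H^\infty$ annihilates every $x_A$, then $g\bar f=0$ almost everywhere on $S$, and so $g=0$. Thus the vectors $x_A$ span a dense subspace of $X$, and $T(X)=\C\,Tx$. The last assertion follows because the operators of rank at most one form a closed set.
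\end{proof}

Whether every finite-rank operator can be approximated by norm-attaining operators is asked in \cite[Question 9]{Mar1}; see also \cite{DJRR,KLMW2,KLMR}. Proposition \ref{prop:Hardy} gives a negative answer for complex scalars. Its proof does not apply to real-linear operators.

\section{Open Questions}\label{sec:open}

The proof of Theorem \ref{thm:reflexive} uses a tensor of trace one which has bounded approximate representations by weakly small vectors. We do not know whether a hypothesis of this kind can be avoided.

\begin{question}
Let $Z$ be a reflexive space without the compact approximation property. Are there renormings $X$ of $Z$ and $Y$ of $Z^*$ such that $\NA_\pi(X\pten Y)$ is not dense?
\end{question}

Consider the spaces $Y$ such that $\NA_\pi(X\pten Y)$ is dense for every $X$. They include all $L_1(\mu)$-spaces \cite{GGR}. The only finite dimensional ones are the spaces $\ell_1^n$, by Theorem \ref{thm:finite}, and none of dimension at least two is smooth, by Theorem \ref{thm:elementary}.

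\begin{question}
Which infinite dimensional spaces have this property? Does $c_0$ have it?
\end{question}

Finally, the real counterpart of Proposition \ref{prop:Hardy}, studied in \cite{KLMW2}, is not decided by our results.

\begin{question}
Does every real Banach space of dimension at least two admit a norm-attaining operator onto the real space $\ell_2^2$?
\end{question}

\end{document}
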